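\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\mult}{mult}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\title[Global $F$-regularity for weak del Pezzo surfaces]
{An elementary proof of global $F$-regularity for weak del Pezzo surfaces}
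\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 13A35}
\keywords{del Pezzo surfaces, globally $F$-regular, Fedder's criterion}

\begin{document}

\begin{abstract}
Kawakami and Tanaka proved that a canonical weak del Pezzo surface of degree $d$
in characteristic $p$ is globally $F$-regular if $d\geq 5$, if $d=4$ and $p>2$,
if $d\in\{2,3\}$ and $p>3$, or if $d=1$ and $p>5$.
We give a short proof.
For $d\geq 4$, a dimension count gives an anti-canonical divisor with a node.
For $d\leq 3$, a single computation with a Jacobian ideal shows that
Fedder's criterion could fail only for a cone over an elliptic curve.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$.
A Fano variety over $k$ need not be $F$-split or globally $F$-regular,
and one would like to know for which $p$ these properties are automatic.
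Hara \cite[Example 5.5]{Har98a} answered this question for smooth del Pezzo surfaces.
Kawakami and Tanaka answered it for weak del Pezzo surfaces with canonical singularities,
and the purpose of this paper is to give a simpler proof of their theorem.

\begin{theo}[{\cite[Theorem A]{KT}}]\label{thm:A}
Let $X$ be a canonical projective surface over $k$ with $-K_X$ nef and big,
and put $d\coloneqq K_X^2$.
Each of the following conditions implies that $X$ is globally $F$-regular:
\begin{enumerate}
\item $d\geq 5$.
\item $d=4$ and $p>2$.
\item $d\in\{2,3\}$ and $p>3$.
\item $d=1$ and $p>5$.
\end{enumerate}
\end{theo}

\begin{rem}
As observed in \cite{KT}, none of these bounds can be improved.
Example \ref{ex:sharp} lists equations that show this.
\end{rem}

The main task is to prove that $X$ is $F$-split.
For $d\geq 5$, this is done in \cite{KT} by going through the configurations
of infinitely near points on $\P^2$.
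For $d\leq 4$, the reflexive Cartier operator is used there to reduce the problem
to two vanishing statements for reflexive one-forms.
That argument relies on $F$-liftability of surface singularities,
an extension theorem for one-forms, log liftability of $X$ to $W(k)$,
a vanishing theorem for liftable pairs,
and a computation with Bott vanishing in each degree.
We replace all of this by the following two arguments.

Suppose first that $d\geq 4$. We reduce to the case where $X$ is smooth and $d\in\{4,5\}$.
The sections of $-K_X$ that vanish doubly at a general point have leading terms
which form a space of binary quadratic forms of dimension at least $d-2$.
Unless $(d,p)=(4,2)$, one of these forms is not a square.
This gives an anti-canonical divisor with a node, and hence a splitting
(Proposition \ref{prop:large}).

Suppose next that $d\leq 3$.
The anti-canonical model of $X$ is a weighted hypersurface $f(x,y,z,t)=0$
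of degree $w=6,4,3$ for $d=1,2,3$, and the hypothesis of Theorem \ref{thm:A} says exactly that
\[
p>w.
\]
Expand $f=g+t^jh+\cdots$ in powers of $t$, where $g=0$ is an elliptic curve.
Since $j\leq w<p$, the failure of Fedder's criterion forces $h$ into the Jacobian ideal of $g$,
so a change of coordinates removes the term $t^jh$.
After at most $w$ steps we reach $f=g$, which is impossible for a rational surface
(Proposition \ref{prop:small}).

Neither argument needs to know which rational double points occur on $X$, or that they are $F$-pure.
With a short supplement, we also recover the second theorem of Kawakami and Tanaka.

\begin{theo}[{\cite[Theorem B]{KT}}]\label{thm:B}
An $F$-pure canonical del Pezzo surface of degree $d$ over $k$ is $F$-split
if $d\geq 4$, if $d=3$ and $p>2$, if $d=2$ and $p>3$, or if $d=1$ and $p>5$.
\end{theo}

To pass from $F$-splitting to global $F$-regularity, we follow the same route as \cite{KT},
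through Hara's list of strongly $F$-regular rational double points.
We include proofs of the two lemmas needed for this step, so no result of \cite{KT} is assumed.

\begin{rem}
The splitting attached to a node comes from the criterion of Mehta and Ramanathan \cite{MR85}.
Lemma \ref{lem:point} is a bound for a Seshadri constant; for smooth complex del Pezzo surfaces
these constants were computed by Broustet \cite{Bro06}.
The differentiation argument in Lemma \ref{lem:jacobian} is that of
Bhatt and Singh \cite[Lemma 3.3]{BS15} (see also \cite{Fed87}, and \cite{HNWZ16,Mul18} for weighted gradings).
They use it to find the last power of $g$ outside $(x^p,y^p,z^p)$.
Here we determine the annihilator of that power and use it to eliminate $t$.
Martin and Wagener \cite{MW25} applied Fedder's criterion to del Pezzo surfaces of degree one
by expanding $f^{p-1}$ for $p\leq 5$.
Finally, Proposition \ref{prop:cone} is a counterpart to the fact, used in \cite[Section 5]{CTW18},
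that $g+t^p$ is not $F$-pure when $g$ is a supersingular cubic.
\end{rem}

\section{Preliminaries}

\subsection{Notation and terminology}

Varieties, and in particular curves, are integral and defined over $k$.
The absolute Frobenius morphism is written $F$.
For an ideal $I$, the ideal generated by the $p$-th powers of its elements is $I^{[p]}$.
A normal surface is \emph{canonical} if its singularities are rational double points.
Such a surface is Gorenstein, and its minimal resolution is crepant.

\subsubsection{Weak del Pezzo surfaces}\label{sss:dP}

A canonical projective surface $X$ is \emph{del Pezzo} if $-K_X$ is ample,
and \emph{weak del Pezzo} if $-K_X$ is nef and big. Its \emph{degree} is $d=K_X^2$.
We use the following standard facts
(see \cite{Dem80} and \cite[Propositions 2.10 and 2.14, Theorem 2.15]{BT22}).
\begin{enumerate}
\item[(a)] A canonical weak del Pezzo surface has a crepant birational morphism
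onto a canonical del Pezzo surface, its \emph{anti-canonical model}.
\item[(b)] A smooth weak del Pezzo surface $Y$ of degree $d$ is rational,
$\Pic Y$ is a unimodular lattice of rank $10-d$, and $h^0(Y,-K_Y)=d+1$.
\item[(c)] A canonical del Pezzo surface $X$ of degree $4$ is a complete intersection
of two quadrics in $\P^4$.
If $d\leq 3$, then the anti-canonical ring of $X$ is $k[x,y,z,t]/(f)$,
where $\deg t=1$ and $f$ is homogeneous of degree $w\coloneqq\deg(xyz)$, as follows.
\[
\begin{array}{c|c|c|l}
d & \text{weights of }x,y,z & w & f\ \ (\text{when } p>3)\\ \hline
3 & 1,1,1 & 3 & \text{a cubic form}\\
2 & 1,1,2 & 4 & z^2+B(x,y,t)\\
1 & 1,2,3 & 6 & z^2+B(x,y,t),\quad B=y^3+a(x,t)y+b(x,t)
\end{array}
\]
\end{enumerate}
The last column is obtained by completing the square and the cube.
The terms $z^2$ and $y^3$ are present because $|-mK_X|$ is base point free when $md\geq 2$.

\subsection{\texorpdfstring{$F$}{F}-splitting and global \texorpdfstring{$F$}{F}-regularity}

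Everything in this subsection is known.

\begin{dfn}
A variety $X$ is \emph{$F$-split} if $\cO_X\to F_*\cO_X$ has an $\cO_X$-linear retraction.
A normal variety $X$ is \emph{globally $F$-regular} if, for each effective divisor $E$,
the map $\cO_X\to F^e_*\cO_X(E)$ has such a retraction for some $e>0$.
We call $X$ \emph{$F$-pure} (resp.\ \emph{strongly $F$-regular})
if it is covered by $F$-split (resp.\ globally $F$-regular) open subsets.
\end{dfn}

The last two properties can be checked on local rings.
If $X$ is Gorenstein, then duality for the finite morphism $F^e$ gives an isomorphism
\begin{equation}\label{eq:duality}
\Hom(F^e_*\cG,\cO_X)\cong\Hom(\cG,\omega_X^{1-p^e}),
\end{equation}
which is natural in the coherent sheaf $\cG$ and commutes with restriction to open subsets.

\begin{lem}\label{lem:birational}
Let $\pi\colon Y\to X$ be a birational morphism of canonical projective surfaces.
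\begin{enumerate}
\item If $Y$ is $F$-split, then so is $X$.
\item If $K_Y=\pi^*K_X$ and $X$ is globally $F$-regular, then so is $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply $\pi_*$ to a retraction.
For (2), note that every effective divisor on $Y$ is bounded above by $\pi^*H$
for some effective Cartier divisor $H$ on $X$.
By \eqref{eq:duality}, a retraction $F^e_*\cO_X(H)\to\cO_X$ is a section of $(1-p^e)K_X-H$.
Its pullback defines a map $F^e_*\cO_Y(\pi^*H)\to\cO_Y$.
This map sends $1$ to $1$ where $\pi$ is an isomorphism, and hence everywhere.
\end{proof}

A divisor on a smooth surface has a \emph{node} at $Q$ if its local equation
is $uv$ modulo $\m_Q^3$ for some regular parameters $u,v$ at $Q$.

\begin{lem}[Mehta--Ramanathan]\label{lem:node}
A smooth projective surface $Y$ is $F$-split if some member of $|-K_Y|$ has a node.
\end{lem}

\begin{proof}
Near the node $Q$, write the corresponding section as $s=\sigma\,(du\wedge dv)^{-1}$,
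scaled so that $\sigma\equiv uv \bmod \m_Q^3$.
By \eqref{eq:duality}, $s^{p-1}$ defines a map $\varphi\colon F_*\cO_Y\to\cO_Y$.
The value of $\varphi(1)$ at $Q$ is the $p$-th root of the coefficient of $(uv)^{p-1}$
in $\sigma^{p-1}$ \cite[Theorem 1.3.8]{BK05}, so it equals $1$.
As $Y$ is projective, $\varphi(1)=1$.
\end{proof}

\begin{prop}[Fedder's criterion]\label{prop:Fedder}
Let $f_1,\dots,f_c$ be a regular sequence in $\m=(x_1,\dots,x_n)\subset k[x_1,\dots,x_n]$,
with product $f$ and quotient ring $R$.
Then $R_\m$ is $F$-pure if and only if $f^{p-1}\notin\m^{[p]}$.
If this holds and the $f_i$ are homogeneous for some positive weights, then $\Proj R$ is $F$-split.
\end{prop}

\begin{proof}
The first assertion is \cite[Theorem 1.12 and Proposition 2.1]{Fed83}.
In the graded case, $R$ then has a splitting that maps $R_{pi}$ to $R_i$ for all $i$.
It induces compatible splittings of the rings $R[a^{-1}]_0$ for homogeneous $a$
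(cf.\ \cite[Proposition 3.1]{Smi00}).
\end{proof}

The following local result is used only in Section \ref{ss:GFR}.

\begin{thm}[{\cite[Theorem 1.1]{Har98b}}]\label{thm:RDP}
A rational double point is strongly $F$-regular if and only if it has
type $A_r$, or type $D_r$ with $p>2$, or type $E_6$ or $E_7$ with $p>3$, or type $E_8$ with $p>5$.
\end{thm}

\section{Proofs of main theorems}

\subsection{Criterion for the \texorpdfstring{$F$}{F}-splitting of weighted hypersurfaces}

In this subsection, $S=k[x,y,z]$ is graded by positive weights with sum $w$, and $\n=(x,y,z)$.
We fix a homogeneous polynomial $g\in S$ of degree $w$
whose Jacobian ideal $J\coloneqq(g_x,g_y,g_z)$ is $\n$-primary.

\begin{lem}\label{lem:jacobian}
If $g^{p-1}\in\n^{[p]}$, then $(\n^{[p]}:g^{p-2})=J$.
\end{lem}

\begin{proof}
A graded Artinian complete intersection has a one-dimensional socle,
which lies in every nonzero ideal.
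It sits in the top degree, which is the sum of the degrees of the equations minus the sum of the weights.
This degree is $2w-w=w$ for $S/J$, and it is $(p-1)w$ for $S/\n^{[p]}$.

Let $n$ be the largest integer with $g^n\notin\n^{[p]}$, so that $0\leq n\leq p-2$.
Partial derivatives preserve $\n^{[p]}$ and $p\nmid n+1$,
so differentiating $g^{n+1}\in\n^{[p]}$ gives $g^nJ\subset\n^{[p]}$.
Thus multiplication by $g^n$ is a nonzero $S$-linear map
\[
\mu\colon S/J\to S/\n^{[p]}.
\]
Its image contains the socle, so $\mu$ is nonzero on an element of degree $(p-1-n)w$.
Since $S/J$ has top degree $w$, it follows that $n=p-2$ and that this element spans the socle of $S/J$.
Hence $\mu$ is injective.
\end{proof}

\begin{prop}\label{prop:cone}
Assume that $p>w$. Let $t$ be a variable of weight one, and put $\m\coloneqq(x,y,z,t)$.
Let $f\in S[t]$ be homogeneous of degree $w$ with $f\equiv g \bmod t$.
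If $f^{p-1}\in\m^{[p]}$, then a graded automorphism of $S[t]$ takes $f$ to $g$.
\end{prop}

\begin{proof}
Suppose that $f\equiv g+t^jh \bmod t^{j+1}$, where $1\leq j\leq w$ and $h\in S_{w-j}$. Then
\[
f^{p-1}\equiv g^{p-1}-t^jg^{p-2}h \mod t^{j+1}.
\]
As $j<p$, both $g^{p-1}$ and $g^{p-2}h$ lie in $\n^{[p]}$.
By Lemma \ref{lem:jacobian}, we have $h=\alpha g_x+\beta g_y+\gamma g_z$
with $\alpha,\beta,\gamma\in S$ homogeneous of degrees $\deg x-j$, $\deg y-j$, $\deg z-j$.
By Taylor expansion, the graded automorphism
\[
(x,y,z,t)\mapsto(x-t^j\alpha,\ y-t^j\beta,\ z-t^j\gamma,\ t)
\]
takes $f$ to a polynomial congruent to $g$ modulo $t^{j+1}$.
It preserves $\m^{[p]}$, so the hypotheses still hold.
After doing this for $j=1,\dots,w$, we have $f\equiv g \bmod t^{w+1}$.
Since $\deg f=w$, this means that $f=g$.
\end{proof}

\subsection{Global \texorpdfstring{$F$}{F}-splitting: Proof of Theorem \ref{thm:B}}

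We begin with degree at most three.

\begin{prop}\label{prop:small}
A canonical del Pezzo surface $X$ of degree $d$ is $F$-split
if $d\in\{2,3\}$ and $p>3$, or if $d=1$ and $p>5$.
\end{prop}

\begin{proof}
Take $f$ and $w$ as in Section \ref{sss:dP}(c). The assumption means that $p>w$.
Make a general linear change of the variables of weight one, and put $g\coloneqq f(x,y,z,0)$.
We claim that $\{g=0\}\subset\mathbb{A}^3$ is smooth outside the origin
and that $C\coloneqq\Proj k[x,y,z]/(g)$ is an elliptic curve.

For $d=3$ this is Bertini's theorem, as $X$ has isolated singularities.
For $d\leq 2$ it suffices to see that $B(x,y,0)$ is squarefree.
Since $X$ is normal, $B$ itself is squarefree.
If $d=2$, the general line $t=0$ therefore meets the quartic $B=0$ in four distinct points.
If $d=1$, the squarefree cubic $B\in k(x,t)[y]$ is separable because $p>3$,
so its discriminant $4a^3+27b^2$ does not vanish at the general point $[x:t]=[1:0]$.
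This proves the claim.

By Euler's formula, $g$ lies in its Jacobian ideal, which is thus $(x,y,z)$-primary.
If $X$ were not $F$-split, then by Propositions \ref{prop:Fedder} and \ref{prop:cone}
we would have $X\cong\Proj k[x,y,z,t]/(g)$.
Forgetting $t$ would give a dominant rational map from the rational surface $X$
to the elliptic curve $C$, which is absurd.
\end{proof}

We turn to degree at least four.

\begin{lem}\label{lem:point}
A smooth weak del Pezzo surface $Y$ of degree $d\geq 4$ has a closed point $Q$ such that
$-K_Y\cdot D\geq 2\mult_QD$ for every effective divisor $D$.
\end{lem}

\begin{proof}
Let $C\subset Y$ be a curve and put $n\coloneqq -K_Y\cdot C\geq 0$.
The Hodge index theorem gives $C^2\leq n^2/4$, and $C^2<0$ if $n=0$. By adjunction,
\[
0\leq 2p_a(C)=C^2-n+2\leq (n/2-1)^2+1.
\]
If $n\leq 1$, it follows that $(n,C^2)$ is $(0,-2)$ or $(1,-1)$.
As $K_Y^\perp$ is negative definite, only finitely many classes have these invariants,
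and each of them contains at most one curve.
Choose $Q$ outside these curves.

Now let $C$ pass through $Q$ with multiplicity $m$, so that $n\geq 2$.
If $n<2m$, then $m\geq 2$, while
\[
m(m-1)\leq 2p_a(C)<(m-1)^2+1
\]
gives $m<2$. Hence $n\geq 2m$, and the lemma follows by linearity.
\end{proof}

\begin{prop}\label{prop:large}
A canonical weak del Pezzo surface $Y$ of degree $d$ is $F$-split if $d\geq 5$, or if $d=4$ and $p>2$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:birational}(1), we may assume that $Y$ is smooth.
Take $Q$ as in Lemma \ref{lem:point}.
The inequality there shows that the blowup of $Y$ at $Q$ is weak del Pezzo of degree $d-1$.
By Lemma \ref{lem:birational}(1) and induction, it is therefore enough to treat $d\in\{4,5\}$.

Let $V\subset H^0(Y,-K_Y)$ be the space of sections that vanish to order at least two at $Q$.
Then $\dim V\geq (d+1)-3=d-2$.
Every $D\in|-K_Y|$ satisfies $2\mult_QD\leq d\leq 5$, so no nonzero section vanishes to order three.
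Thus $V$ embeds in the three-dimensional space $\m_Q^2/\m_Q^3$ of binary quadratic forms.
By Lemma \ref{lem:node}, it suffices to find a form in the image that is not a square.
If $d=5$, the image contains every form.
If $d=4$, it contains two linearly independent forms.
Should both be squares, say $u^2$ and $v^2$, then $u^2-v^2$ is not a square because $p>2$.
\end{proof}

Propositions \ref{prop:small} and \ref{prop:large} give all the splittings needed for Theorem \ref{thm:A}.
Theorem \ref{thm:B} has two further cases.

\begin{proof}[Proof of Theorem \ref{thm:B}]
It remains to treat an $F$-pure canonical del Pezzo surface $X\subset\P^d$
with $(d,p)=(3,3)$ or $(4,2)$.

If $X$ is smooth, we apply Lemma \ref{lem:node}.
For $d=4$, the surface is the blowup of $\P^2$ at five points of a smooth conic.
The strict transforms of this conic and of a general line add up to an anti-canonical divisor with a node.
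For $d=3$, take a line $L\subset X$.
The base point free pencil $|-K_X-L|$ induces a morphism $L\to\P^1$ of degree two,
which is separable as $p=3$.
So a general member $C$ meets $L$ transversally, and $L+C$ has a node.

If $X$ is singular, choose coordinates $x_1,\dots,x_d,t$ such that $P=[0:\cdots:0:1]$ is a singular point.
Let $f$ be the product of the equations of $X$. We can arrange that $f$ has degree at most one in $t$.
This is automatic for $d=3$.
For $d=4$, some member of the pencil of quadrics is singular at $P$, hence does not involve $t$,
and we take it as one of the two equations.
As $X$ is $F$-pure at $P$, Proposition \ref{prop:Fedder} shows that $f^{p-1}$ has a monomial
in which every $x_i$ has exponent less than $p$.
The exponent of $t$ is also less than $p$, so $X$ is $F$-split by the same proposition.
\end{proof}

\subsection{Global \texorpdfstring{$F$}{F}-regularity: Proof of Theorem \ref{thm:A}}\label{ss:GFR}

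The next two lemmas appear in \cite{KT}, where the second is credited to Kawakami and Totaro.
The rank count in the first proof is also taken from \cite{KT}.
A discriminant replaces the appeal made there to the classification of surfaces of Picard rank one.

\begin{lem}\label{lem:local}
A canonical del Pezzo surface $X$ satisfying one of the conditions of Theorem \ref{thm:A}
is strongly $F$-regular.
\end{lem}

\begin{proof}
Let $Y$ be the minimal resolution.
The $r$ exceptional curves over a singular point are linearly independent in $K_Y^\perp$, so $r\leq 9-d$.
Thus type $E_8$ requires $d=1$, types $E_6$ and $E_7$ require $d\leq 3$,
and type $D_r$ requires $d\leq 4$ or $(r,d)=(4,5)$.
In the last case, $K_Y$ and the four curves would span a sublattice of finite index in $\Pic Y$
with discriminant $5\cdot 4=20$.
This is impossible, since $\Pic Y$ is unimodular and $20$ is not a square.
Now apply Theorem \ref{thm:RDP}.
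\end{proof}

\begin{lem}\label{lem:global}
A canonical del Pezzo surface $X$ that is $F$-split and strongly $F$-regular is globally $F$-regular.
\end{lem}

\begin{proof}
Let $E$ be an effective divisor.
If $\cO_X\to F^e_*\cO_X(E)$ splits on an open subset, then it splits there for all larger $e$,
because $X$ is $F$-split.
So we can fix one $e$ for which $\cO_X\to\cG\coloneqq F^e_*\cO_X(E)$ splits locally.
The dual map $\cG^\vee\to\cO_X$ is then surjective.
Since $\omega_X^{-1}$ is ample, Serre vanishing shows that
\[
\Hom(\cG,\omega_X^{1-p^n})\to\Hom(\cO_X,\omega_X^{1-p^n})
\]
is surjective for $n\gg 0$.
By \eqref{eq:duality}, every map $F^n_*\cO_X\to\cO_X$ thus extends to $F^n_*\cG=F^{n+e}_*\cO_X(E)$.
Extending a retraction of $\cO_X\to F^n_*\cO_X$ gives a retraction of $\cO_X\to F^{n+e}_*\cO_X(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The anti-canonical model of $X$ has degree $d$.
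It is $F$-split by Propositions \ref{prop:small} and \ref{prop:large},
and hence globally $F$-regular by Lemmas \ref{lem:local} and \ref{lem:global}.
Lemma \ref{lem:birational}(2) gives the same conclusion for $X$.
\end{proof}

\begin{example}\label{ex:sharp}
Consider the following well-known surfaces, in the ambient spaces of Section \ref{sss:dP}(c).
\[
\begin{array}{c|c|l|c}
d & p & \text{equations} & \text{type}\\ \hline
4 & 2 & sy+z^2=st+x^2+yz=0 & D_5\\
3 & 2,3 & z^2t+y^2z+x^3=0 & E_6\\
2 & 2,3 & z^2+xy^3+x^3t=0 & E_7\\
1 & 2,3,5 & z^2+y^3+x^5t=0 & E_8
\end{array}
\]
By the Jacobian criterion, each is singular only at the origin of the chart $t=1$.
By Artin's list \cite{Art77}, this point is a rational double point of the stated type.
These are therefore canonical del Pezzo surfaces,
and by Theorem \ref{thm:RDP} none of them is strongly $F$-regular.
They cover every pair $(d,p)$ excluded from Theorem \ref{thm:A}.
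\end{example}

\end{document}
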